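# All implications between the $\mathcal K_{up}$- and the $\mathcal{SK}_p$-approximation properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Banach space $X$, let $U(X)$ and $S(X)$ be the sets of $p\in[1,\infty)$ for which $X$ has the approximation property associated with the unconditionally $p$-compact operators, respectively the Sinha–Karn $p$-compact operators. We determine all possible pairs $(U(X),S(X))$. The only restriction is that each set meets $[1,2]$ in an interval containing $2$. Every such pair is realised by a reflexive space without the approximation property. This settles the remaining case $2<p<\infty$ of a problem of J. M. Kim and answers questions of Wirzenius.

## 1. Introduction

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and all pairings are bilinear. An operator is *approximable* if it is a norm limit of finite-rank operators. AP denotes the classical approximation property. Put $D_p=\ell_{p'}$ for $1<p<\infty$ and $D_1=c_0$, so that $D_p^*=\ell_p$.

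For a weakly $p$-summable sequence $(x_i)$ in $X$, let
$$p\text{-co}(x_i)=\Big\{\sum_i\lambda_ix_i:\lambda\in B_{D_p}\Big\}.$$
An operator $T:Y\to X$ belongs to $\mathcal{SK}_p$ if $T(B_Y)\subset p\text{-co}(x_i)$ for a sequence with $\sum\|x_i\|^p<\infty$ [SK]. Its norm $\kappa_p(T)$ is the infimum of $(\sum\|x_i\|^p)^{1/p}$ over such sequences. The ideal $\mathcal K_{up}$ is defined in the same way, using the weak $\ell_p$-norm and sequences whose tails tend to zero in that norm. For such a sequence the operator $D_p\to X$, $e_i\mapsto x_i$, is compact.

For a Banach operator ideal $\mathcal I$, the space $X$ has the *$\mathcal I$-AP* if the finite-rank operators are dense in $\mathcal I(Y,X)$, in the ideal norm, for every $Y$. Set
$$U(X)=\{p\in[1,\infty):X\text{ has the }\mathcal K_{up}\text{-AP}\},\qquad S(X)=\{p\in[1,\infty):X\text{ has the }\mathcal{SK}_p\text{-AP}\}.$$
The space $X$ has the *$p$-AP* of Sinha and Karn exactly when every operator in $\mathcal{SK}_p(Y,X)$ is approximable, for every $Y$ [DOPS]. This holds whenever $p\in U(X)\cup S(X)$.

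### Previous results

Every space satisfies $2\in U(X)\cap S(X)$, and the AP implies $U(X)=S(X)=[1,\infty)$; see [DPS], [K1] and [W, §2]. Kim [K2] showed for $1<p<2$ that neither of the two properties implies the other or the AP. He asked whether this remains true for $p=1$ and for $2<p<\infty$ [K2, Problem 1].

The strongest results I know of are due to Wirzenius [W]:

* If $1\le p<q<2$ and $p\in U(X)$, then $q\in U(X)$ (Theorem 3.1). This fails for $p<2<q$ (Example 3.5).
* Spaces of cotype 2 satisfy $[1,2]\subset U(X)$ (Theorem 3.3). Together with monotonicity, this settles Kim's problem for $p=1$ (Proposition 3.6).
* Pisier's space fails the AP and satisfies $[1,2]\subset U(X)\cap S(X)$ (Example 3.7).

For every $p>2$, [W, §5] leaves open whether the AP, the $\mathcal K_{up}$-AP and the $\mathcal{SK}_p$-AP differ at all.

### New results

Call $A\subset[1,\infty)$ *admissible* if $2\in A$ and $A\cap[1,2]$ is an interval. No condition is imposed on $A\cap(2,\infty)$.

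**Theorem A.**

1. For every Banach space $X$, the sets $U(X)$ and $S(X)$ are admissible.
2. For any admissible sets $A,B$ there is a reflexive space $X$ without the AP such that $U(X)=A$ and $S(X)=B$. It has the $p$-AP for every $p<\infty$. It can be taken separable if $(2,\infty)\setminus A$ and $(2,\infty)\setminus B$ are countable.

In part 1, the assertion about $U(X)$ is Wirzenius's theorem. Part 2 is the main result, and it rests on the following examples.

**Theorem B.** For each $p\in[1,\infty]\setminus\{2\}$ there is a separable reflexive space $X_p$ without the AP such that:

1. Every compact operator from $X_p$ into a Banach space of finite cotype is approximable. In particular, $S(X_p)=[1,\infty)$.
2. $U(X_p)=(p,\infty)$ if $1\le p<2$, and $U(X_p)=[1,\infty)\setminus\{p\}$ if $2<p\le\infty$.

These theorems have the following consequences.

* Kim's problem has a negative answer for every $2<p<\infty$. The space $X_p$ has the $\mathcal{SK}_p$-AP but not the $\mathcal K_{up}$-AP, the reverse holds for $X_p^*$, and both fail the AP. In particular, neither property passes from $X^*$ to $X$.
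* The space $X_\infty$ and its dual have both properties for all $p\in[1,\infty)$, yet fail the AP. This answers [W, Question 5.2] affirmatively, with one space for all $p$.
* For $p>2$, the $p$-AP does not imply the $\mathcal{SK}_p$-AP. This was also left open in [W, §5].
* Wirzenius's monotonicity theorem is strict at every step and has no analogue above $2$. For $p>2$, the $\mathcal K_{up}$-AP does not follow even from all the other $\mathcal K_{uq}$-APs and all the $\mathcal{SK}_q$-APs together.

### Method

We start from Szankowski's vectors and pair of transversal partitions [Sz], which implement Enflo's telescoping trace argument [E]. We write each level of the resulting tensor as an average over a very large probability space, and give each sample its own $\ell_\infty$-coordinate. The obstruction to the AP survives this enlargement.

In the enlarged space, finite-rank approximations may ignore any sufficiently improbable set of samples. For the appropriate $q$, an operator from $D_q$ is large only on such a set. To distinguish exponents above $2$ we use sparse random sums, an idea familiar from [JMST].

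## 2. Quoted results

**(F1)** We have $p\in U(X)$ if and only if every operator in $\mathcal K_{up}(Y,X)$ is approximable, for every $Y$ [W, Proposition 2.9]. Every compact operator defined on a quotient of $D_p$ belongs to $\mathcal K_{up}$ [W, §2.1].

**(F2)** If $X$ is reflexive, then $S(X)=U(X^*)$; see [K1, Theorem 1.1], [K2, Theorem 1.1] and [LaT, Theorem 4.7]. Moreover, $p\in U(X^*)$ if and only if every compact operator from $X$ into a closed subspace of $\ell_p$ is approximable [W, Theorem 2.10].

**(F3)** (Maurey, Pietsch; [DJT, Theorems 11.14 and 2.12].) Let $M$ have finite cotype. There are $r,C_M<\infty$ with the following property. For every finite set $\Omega$ and every operator $T:\ell_\infty(\Omega)\to M$, some probability $\mu$ on $\Omega$ satisfies $\|Tz\|\le C_M\|T\|\,\|z\|_{L_r(\mu)}$ for all $z$.

**(F4)** (Hoffmann-Jørgensen, Talagrand; [LeT, Theorem 6.20].) For independent mean-zero random vectors $Y_j$ in a Banach space and $n\ge2$,
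$$\Big\|\sum_jY_j\Big\|_{L_n}\le Cn\Big(\mathbb E\Big\|\sum_jY_j\Big\|+\Big(\sum_j\mathbb E\|Y_j\|^n\Big)^{1/n}\Big),$$
where $C$ is universal.

**(F5)** (Rosenthal [R].) For independent random variables $Z_j\ge0$ and $t\ge1$,
$$\mathbb E\Big(\sum_jZ_j\Big)^t\le C_t\Big(\Big(\sum_j\mathbb EZ_j\Big)^t+\sum_j\mathbb EZ_j^t\Big).$$

We also use Khintchine's inequality, the fact that $\ell_q$ has type $\min(q,2)$, and Kahane's inequality $\|\sum\varepsilon_ix_i\|_{L_n}\le C\sqrt n\,\|\sum\varepsilon_ix_i\|_{L_2}$.

## 3. A general construction

Let $F_n$ ($n\ge2$) be finite-dimensional normed spaces. For $n\ge3$, put $E_n=F_{n-1}\oplus_2F_n$ and let $(\Omega_n,\mathbb P)$ be a finite probability space. Suppose that linear maps $J_n:E_n\to\ell_\infty(\Omega_n)$ and $G_n:\ell_\infty(\Omega_n)\to E_n$ satisfy, for some $\beta\ge2$,
$$G_nJ_n=\mathrm{id},\qquad\|J_n\|\le\beta^n,\qquad\|G_nz\|\le\beta^n\,\mathbb E|z|.\tag{3.1}$$

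Consider the families $x=((\xi_n)_{n\ge2},(z_n)_{n\ge3})$ with $\xi_n\in F_n$, $z_n\in\ell_\infty(\Omega_n)$ and
$$\|x\|^2=\sum_n\|\xi_n\|^2+\sum_n\|z_n\|_\infty^2<\infty.$$
On this $\ell_2$-sum, let $\pi_n$ be the projection onto the coordinates with index at least $n$. Let $X$ be the closed subspace defined by
$$G_nz_n=(\xi_{n-1},\xi_n)\qquad(n\ge3).\tag{3.2}$$
It is separable and reflexive.

Define a random functional $\varphi_n\in F_{n-1}^*$ by $\varphi_n(\omega)(\xi)=J_n(\xi,0)(\omega)$, and put
$$\eta_n(q)=\sup\big\{(\mathbb E\|L\varphi_n\|_q^n)^{1/n}:\ L:F_{n-1}^*\to\ell_q,\ \|L\|\le1\big\}.$$

**Proposition 3.1.** Let $1\le q<\infty$, and suppose that $\eta_n(q)\to0$. Then:

(a) $q\in U(X)$;

(b) every compact operator from $X$ into a space of finite cotype is approximable.

*Proof.* Write $\eta_n=\eta_n(q)$. By Markov's inequality,
$$\mathbb P(\|L\varphi_n\|_q>1)\le\eta_n^n\qquad\text{whenever }\|L\|\le1.\tag{3.3}$$
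We consider only $n$ so large that $\eta_n\le\beta^{-3}$.

For $H\subset\Omega_n$, define a finite-rank operator $P_H$ on $X$ as follows. Given $x$, put $g=J_n(\xi_{n-1},0)$. Keep all coordinates with index less than $n$, replace $z_n$ by
$$1_{\Omega_n\setminus H}\,g+J_nG_n(1_Hg),$$
and set all remaining coordinates, including $\xi_n$, equal to zero. The map $G_n$ sends the displayed function to $G_ng=(\xi_{n-1},0)$. Hence $P_Hx\in X$.

By (3.1), $\|J_nG_n(1_Hg)\|_\infty\le\beta^{3n}\mathbb P(H)\|\xi_{n-1}\|$. Thus, if $\mathbb P(H)\le2\beta^{-3n}$, then
$$\|x-P_Hx\|\le\|\pi_nx\|+\max_{\omega\notin H}|\varphi_n(\omega)(\xi_{n-1})|+2\|\xi_{n-1}\|.\tag{3.4}$$

(a) Let $T_0\in\mathcal K_{uq}(Y,X)$. Choose a compact $T:D_q\to X$ with $T_0(B_Y)\subset T(B_{D_q})$. Let $T_n:D_q\to F_{n-1}$ be the $\xi_{n-1}$-coordinate of $T$, and put
$$H=\{\omega:\|T_n^*\varphi_n(\omega)\|_q>\|T_n\|\}.$$
By (3.3), $\mathbb P(H)\le\beta^{-3n}$. Therefore (3.4) gives
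$$\|T_0-P_HT_0\|\le\|T-P_HT\|\le\|\pi_nT\|+3\|T_n\|\le4\|\pi_{n-1}T\|.$$
The right side tends to zero because $T$ is compact. Now apply (F1).

(b) Let $T:X\to M$ be compact, with $\|T\|\le1$ and $M$ of finite cotype. Put $X^{(n)}=\{y\in X:\pi_ny=y\}$. Every bounded sequence $y_n\in X^{(n)}$ is weakly null, so $\|T|_{X^{(n)}}\|\to0$.

For $z\in\ell_\infty(\Omega_n)$, let $\rho_nz$ be the family whose $z_n$-coordinate is $z-J_nG_nz$ and whose other coordinates vanish. Then $\rho_nz\in X$ and $\|\rho_n\|\le2\beta^{2n}$. By (F3), there is a probability $\mu$ on $\Omega_n$ such that
$$\|T\rho_nz\|\le2C_M\beta^{2n}\|z\|_{L_r(\mu)}.$$
Put $H=\{\omega:\mu(\omega)>\beta^{3n}\mathbb P(\omega)\}$. Then $\mathbb P(H)\le\beta^{-3n}$, and $H$ depends only on $T$ and $n$.

Fix $x\in B_X$, and put $g=J_n(\xi_{n-1},0)$ and $H'=\{\omega\notin H:|g(\omega)|>1\}$. Applying (3.3) to the rank-one map $L\lambda=\lambda(\xi_{n-1})e_1$ gives $\mathbb P(H')\le\eta_n^n$. Hence $\mu(H')\le(\beta^3\eta_n)^n$. Since
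$$P_Hx-P_{H\cup H'}x=\rho_n(1_{H'}g)$$
and $\|g\|_\infty\le\beta^n$, we obtain
$$\|TP_Hx-TP_{H\cup H'}x\|\le2C_M\beta^{3n}(\beta^3\eta_n)^{n/r}.$$
The vector $x-P_{H\cup H'}x$ belongs to $X^{(n)}$, and by (3.4) it has norm at most $4$. Taking the supremum over $x\in B_X$ yields
$$\|T-TP_H\|\le4\|T|_{X^{(n)}}\|+2C_M\big(\beta^{3r+3}\eta_n\big)^{n/r}\longrightarrow0.\qquad\blacksquare$$

## 4. Szankowski's vectors and three estimates

### Rows and columns

Let $W_l=\{0,1\}^l$ be the set of binary words of length $l$. Juxtaposition denotes concatenation, and $e_w$ is the unit vector at the word $w$. For $w$ of length at least $2$ and $a,b\in\{0,1\}$, put
$$u_w=e_{w0}-e_{w1}+\sum_{c,d\in\{0,1\}}e_{wcd},\qquad y_{wab}=(-1)^bu_{wa}-u_w.$$
For words $w$ of a fixed length, the vectors $u_w$ have disjoint supports. The coefficient of $e_{wab}$ in $y_{wab}$ is $1-1=0$. Hence
$$y_{wab}=\sum_{1\le|\tau|\le3,\ \tau\ne ab}c^{ab}_\tau\,e_{w\tau},\qquad\sum_\tau|c^{ab}_\tau|\le12,\tag{4.1}$$
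with coefficients independent of $w$.

Let $l\ge3$, and let $t\in W_l$ end in $ab$. Choose $r\in\{0,\dots,7\}$ with $r\equiv4l+2a+b\pmod8$, and set
$$I(t)=\{8i+r+1:0\le i<\lfloor(l-3)/8\rfloor\}\subset\{1,\dots,l-3\}.$$

* The *row* of $t$ consists of the words in $W_l$ that agree with $t$ outside $I(t)$.
* The *column* of $t$ consists of the words in $W_l$ that agree with $t$ on $I(t)$ and in the last two positions.

The rows partition $W_l$, and so do the columns. A row and a column have at most one common word. Every row in $W_l$ has $m_l=2^{\lfloor(l-3)/8\rfloor}$ elements.

**Lemma 4.1.** Let $n\ge3$, and let $R=\{wab:w\in R'\}$ be a row in $W_{n+1}$. If $1\le|\tau|\le3$ and $\tau\ne ab$, then $\{w\tau:w\in R'\}$ lies in a single column. Consequently, it meets each row at most once.

*Proof.* The words $w\tau$ have a common length $l\in\{n,n+1,n+2\}$. They differ only at positions in $I=I(wab)\subset\{1,\dots,n-2\}$. In particular, they have the same last two letters $cd$.

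We claim that $4l+2c+d\not\equiv4(n+1)+2a+b\pmod8$. If $l=n+1$, this holds because $cd=\tau\ne ab$. Otherwise the difference is $\pm4$ plus an integer in $[-3,3]$. Thus $I(w\tau)\cap I=\emptyset$, so all these words agree on $I(w\tau)$. ∎

### Norms and random vectors

Fix $p\in[1,\infty)\setminus\{2\}$. A *cell* means a column if $p<2$, and a row if $p>2$. On finitely supported functions on $\bigcup_{l\ge3}W_l$, define the mutually dual norms
$$|y|_p=\big\|(\|y1_C\|_2)_{C\text{ a cell}}\big\|_{\ell_p},\qquad|v|_p^*=\big\|(\|v1_C\|_2)_{C\text{ a cell}}\big\|_{\ell_{p'}}.$$

For $n\ge2$, write $m=m_{n+1}$, and let $N=2^{n+1}/m$ be the number of rows in $W_{n+1}$. Define $k=k_n$ and $\sigma_n$ by
$$\begin{aligned}k&=1,&\sigma_n&=m^{1/p}&&\text{if }p<2,\\ k&=\lceil2^{\sqrt n}\rceil,&\sigma_n&=k^{1/p}m^{1/2}&&\text{if }p>2.\end{aligned}$$
The ratios $\sigma_{n+1}/\sigma_n$ are bounded above and bounded away from zero.

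For $n\ge3$, choose rows $R_1,\dots,R_k$ of $W_{n+1}$ uniformly at random, and random signs $\varepsilon_{j,t}$ for $j\le k$ and $t\in W_{n+1}$. All choices are independent. Let $\Omega_n$ be the resulting finite probability space, and put
$$h=h^{(n)}=\sum_{j=1}^k\sum_{t\in R_j}\varepsilon_{j,t}e_t.$$
Its coordinates satisfy
$$\mathbb E\,h_th_{t'}=km\,2^{-n-1}\delta_{tt'}\qquad(t,t'\in W_{n+1}).\tag{4.2}$$

Call $q\in[1,\infty)$ *good for $p$* if either $p<2$ and $q>p$, or $p>2$ and $q\ne p$. Call a sequence *negligible* if it is $O(n^{-s})$ for every $s$. Constants implicit in $\lesssim$ depend only on $p$ and $q$.

**Lemma 4.2.**

(a) $\mathbb E|h|_p^*\le km/\sigma_n$.

(b) The sequence $\sigma_n^{-1}\max_{\Omega_n}\big|\sum_th_ty_t\big|_p$ is negligible.

(c) If $q$ is good for $p$, then
$$\sigma_n^{-1}\sup_L\Big(\mathbb E\Big\|\sum_{w,a,b}h_{wab}Lu_w\Big\|_q^n\Big)^{1/n}$$
is negligible. The supremum is over all linear contractions $L$ from $(\operatorname{span}\{u_w:w\in W_{n-1}\},|\cdot|_p)$ into $\ell_q$.

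*Proof.* (a) If $p<2$, then $h$ has $m$ entries $\pm1$, lying in distinct columns. Thus $|h|_p^*=m^{1/p'}=m/\sigma_n$.

If $p>2$, let $\nu_R$ be the number of indices $j$ with $R_j=R$. Condition on the chosen rows. Since $p'<2$, Jensen's inequality gives
$$\mathbb E_\varepsilon(|h|_p^*)^{p'}\le\sum_R(\nu_Rm)^{p'/2}\le km^{p'/2}.$$
Hence $\mathbb E|h|_p^*\le k^{1/p'}m^{1/2}=km/\sigma_n$.

(b) In the situation of Lemma 4.1, the vector $\sum_{w\in R'}\pm e_{w\tau}$ has norm $m^{1/2}$ if $p<2$, and $m^{1/p}$ if $p>2$. By (4.1), the quantity in (b) is at most $12k\,m^{-|1/p-1/2|}$. This is negligible, since $m\asymp2^{n/8}$ and $k\le2^{\sqrt n+1}$.

(c) Put $x_t=Lu_w$ for $t=wab$, and $Y_j=\sum_{t\in R_j}\varepsilon_{j,t}x_t$. We must estimate $\|\sum_jY_j\|_{L_n}$.

*Case $p<2$.* Here $k=1$ and $\|x_t\|_q\le6$. Type and Kahane's inequality give
$$\|Y_1\|_{L_n}\lesssim\sqrt n\,m^{1/\min(q,2)}.$$
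This suffices because $\min(q,2)>p$.

*Case $p>2$.* Since $|\cdot|_p\le\|\cdot\|_2$, for every row $R$ and all signs we have
$$\Big\|\sum_{t\in R}\pm x_t\Big\|_q\le\sqrt{6m}.$$
Also, $\sum_{t\in W_{n+1}}\pm x_t$ is the image under $L$ of a vector supported on $W_n\cup W_{n+1}$ with entries bounded by $4$. Its norm is therefore $\lesssim N^{1/p}m^{1/2}$.

Define, coordinatewise in $\ell_q$,
$$s_R=\Big(\sum_{t\in R}|x_t|^2\Big)^{1/2},\qquad s=\Big(\sum_Rs_R^2\Big)^{1/2}.$$
The preceding bounds and Khintchine's inequality give
$$\|s_R\|_q\lesssim m^{1/2},\qquad\|s\|_q\lesssim N^{1/p}m^{1/2}.\tag{4.3}$$
Applying Khintchine's inequality conditionally on the rows, we also get
$$\mathbb E\Big\|\sum_jY_j\Big\|_q^q\lesssim\sum_i\mathbb E\Big(\sum_js_{R_j}(i)^2\Big)^{q/2}.\tag{4.4}$$

Put $\theta=k/N$, which decays exponentially in $n$. We have $\sum_j\mathbb E\,s_{R_j}(i)^2=\theta s(i)^2$. If $q\le2$, Jensen's inequality bounds the right side of (4.4) by $\theta^{q/2}\|s\|_q^q$. By (4.3),
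$$\theta^{q/2}\|s\|_q^q\lesssim\sigma_n^q\,\theta^{q/2-q/p}.$$
If $q>2$, (F5) gives the same term and the additional term $\theta\sum_R\|s_R\|_q^q$. By (4.3), the latter satisfies both
$$\theta\sum_R\|s_R\|_q^q\lesssim km^{q/2}=\sigma_n^q\,k^{1-q/p}$$
and
$$\theta\sum_R\|s_R\|_q^q\le\theta\|s\|_q^q\lesssim\sigma_n^q\,\theta^{1-q/p}.$$
Use the first bound if $q>p$, and the second if $2<q<p$. For every $q\neq p$ we conclude that $\sigma_n^{-1}\mathbb E\|\sum_jY_j\|_q$ is negligible, uniformly in $L$.

Finally, $\|Y_j\|_q\le\sqrt{6m}$ everywhere, so (F4) gives
$$\sigma_n^{-1}\Big\|\sum_jY_j\Big\|_{L_n}\lesssim n\Big(\sigma_n^{-1}\mathbb E\Big\|\sum_jY_j\Big\|_q+k^{1/n-1/p}\Big).$$
This is negligible. ∎

## 5. Proof of Theorem B

### Definition of the spaces

First let $p<\infty$, and put $\gamma_n=n^{-4}\sigma_n$. For $n\ge2$, let $F_n=\mathbb K^{W_n}$, with the norm whose dual norm is
$$\|\lambda\|_{F_n^*}=\gamma_n^{-1}\Big|\sum_{w\in W_n}\lambda_wu_w\Big|_p.\tag{5.1}$$
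Let $\Xi$ be the algebraic direct sum of these spaces. We regard its elements $\xi=\sum_n\xi_n$ as finitely supported functions on words of length at least $2$.

For $n\ge3$ and $v\in\mathbb K^{W_{n+1}}$, define $Qv\in\Xi$ by $(Qv)(w)=\langle v,u_w\rangle$. Thus
$$Qe_{wab}=(-1)^be_{wa}+e_w,$$
and $Qv\in E_n=F_{n-1}\oplus F_n$. Put $\psi_{wab}=(-1)^be_{wa}-e_w$, so that $\langle\psi_t,Qv\rangle=\langle v,y_t\rangle$. On $\Omega_n$, define
$$\Psi_n=\sum_{t\in W_{n+1}}h_t\psi_t,\qquad f_n=\frac1{km}\,Qh.$$
By (4.2), for $\xi\in\Xi$,
$$\begin{aligned}\mathbb E\langle\Psi_n,\xi\rangle f_n&=2^{-n-1}\sum_{w\in W_{n-1}}\sum_{a,b}\big((-1)^b\xi(wa)-\xi(w)\big)\big((-1)^be_{wa}+e_w\big)\\&=2^{-n}\xi_n-2^{-(n-1)}\xi_{n-1}.\end{aligned}$$
The last expression defines an invertible operator $\Delta_n$ on $E_n$. Its trace is $1-1=0$, so
$$\mathbb E\langle\Psi_n,f_n\rangle=0.\tag{5.2}$$

Set
$$J_n\xi=\langle\Psi_n(\cdot),\xi\rangle,\qquad G_nz=\Delta_n^{-1}\mathbb E(zf_n).$$
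Then $G_nJ_n=\mathrm{id}$. The norm of $F_n$ is $C^n$-equivalent to the supremum norm, for some $C$ depending only on $p$. The entries of $\Psi_n$ and $f_n$ are bounded by $4k$. Therefore (3.1) holds for some $\beta$.

Let $X_p$ be the space constructed from these data in Section 3. Its defining relations (3.2) read
$$\mathbb E(z_nf_n)=2^{-n}\xi_n-2^{-(n-1)}\xi_{n-1}.\tag{5.3}$$

The objects $\Omega_n,\Psi_n,f_n,J_n,G_n$ are the same for all $p>2$. Only the norms on $F_n$ depend on $p$. To define $X_\infty$, use these same objects and give $F_n$ the maximum of its norms for $p=3$ and $p=4$. Condition (3.1) still holds, and
$$\|x\|_{X_\infty}\le\|x\|_{X_3}+\|x\|_{X_4}.\tag{5.4}$$

### The properties that hold

The functional $\varphi_n$ of Section 3 is $-\sum_{w,a,b}h_{wab}e_w$. Let $p<\infty$, and let $q$ be good for $p$. By (5.1) and Lemma 4.2(c), $\eta_n(q)$ is at most $\sigma_n/\gamma_{n-1}=O(n^4)$ times a negligible sequence. Hence $\eta_n(q)\to0$.

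For $p=\infty$, the norm on $F_{n-1}^*$ is dominated by each of the dual norms for $p=3$ and $p=4$. A contraction on it is therefore a contraction for both of those norms. Every $q$ is good for $3$ or for $4$, so $\eta_n(q)\to0$ for all $q\in[1,\infty)$.

Proposition 3.1 and (F2) now prove assertion 1 of Theorem B. They also show that $U(X_p)$ contains the set stated in assertion 2.

### Failure of the AP

Define $\iota:\Xi\to X_p$ by
$$\iota\xi=\big((\xi_j)_{j\ge2},(\langle\Psi_j(\cdot),\xi\rangle)_{j\ge3}\big).$$
For $p<\infty$, we claim that
$$\|\iota Qv\|\lesssim\gamma_n|v|_p^*\qquad(v\in\mathbb K^{W_{n+1}},\ n\ge3).\tag{5.5}$$
The coordinate $(Qv)_j$ vanishes unless $j\in\{n-1,n\}$. By (5.1), its norm is at most $\gamma_j|v|_p^*$. The coordinate
$$\langle\Psi_j,Qv\rangle=\Big\langle v,\sum_th^{(j)}_ty_t\Big\rangle$$
vanishes unless $|j-n|\le1$. By Lemma 4.2(b), its supremum norm is $\lesssim\gamma_j|v|_p^*$. Consecutive $\gamma_j$ are comparable, so (5.5) follows.

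Lemma 4.2(a) now gives $\mathbb E\|\iota f_n\|\lesssim n^{-4}$. By (5.4), this estimate also holds in $X_\infty$.

Let $\delta_w(x)=\xi_2(w)$ for $w\in W_2$, and let $\delta_{n,\omega}(x)=z_n(\omega)$. Since $\|\delta_{n,\omega}\|\le1$, the series
$$\mathbf u=\frac14\sum_{w\in W_2}\delta_w\otimes\iota e_w+\sum_{n\ge3}\sum_{\omega\in\Omega_n}\mathbb P(\omega)\,\delta_{n,\omega}\otimes\iota f_n(\omega)\tag{5.6}$$
converges absolutely in $X_p^*\widehat\otimes_\pi X_p$. By (5.2), its trace is $1$.

By (5.3), the partial sum through level $n$ sends $x$ to $2^{-n}\iota\xi_n$. These vectors converge in norm, and each fixed coordinate is eventually zero. Thus $\mathbf u$ induces the zero operator. By Grothendieck's trace criterion, $X_p$ fails the AP.

### Failure of the $\mathcal K_{up}$-AP

Let $p<\infty$. Let $V$ be the completion, in $|\cdot|_p^*$, of the finitely supported functions on $\bigcup_{l\ge4}W_l$. It is an $\ell_{p'}$-sum of finite-dimensional Hilbert spaces, or a $c_0$-sum if $p=1$. By Khintchine's inequality, $\ell_2^d$ embeds in $\ell_p^{2^d}$ with distortion independent of $d$. Taking adjoints and direct sums shows that $V$ is isomorphic to a quotient of $D_p$.

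Define $T:V\to X_p$ by
$$Tv=\sum_{n\ge3}n^2\sigma_n^{-1}\,\iota Q(v1_{W_{n+1}}).$$
The $n$th summand has finite rank, and by (5.5) it has norm $O(n^{-2})$. Hence $T$ is compact.

The random vector $n^{-2}\sigma_n(km)^{-1}h^{(n)}$ is mapped by $T$ to $\iota f_n$. By Lemma 4.2(a), its expected norm is at most $n^{-2}$. For $w\in W_2$, the vector $\iota e_w=\frac12\iota Q(e_{w00}+e_{w01})$ also lies in the range of $T$. We can therefore rewrite (5.6) as $\sum_ix_i^*\otimes Tv_i$, where
$$\sum_i\|x_i^*\|\,\|v_i\|<\infty,\qquad\sum_ix_i^*(Tv_i)=1,\qquad\sum_ix_i^*(x)Tv_i=0\quad(x\in X_p).$$

Let $Z=V/\ker T$, let $\widehat v_i$ be the class of $v_i$, and let $\widehat T:Z\to X_p$ be the induced compact injection. Injectivity gives $\sum_ix_i^*(x)\widehat v_i=0$ for every $x$. Consequently, the bounded functional
$$L\longmapsto\sum_ix_i^*(L\widehat v_i)$$
on $\mathcal L(Z,X_p)$ vanishes on all rank-one operators. It takes the value $1$ at $\widehat T$. Thus $\widehat T$ is not approximable, and (F1) gives $p\notin U(X_p)$.

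If $p<2$, [W, Theorem 3.1] then gives $U(X_p)\cap[1,p]=\emptyset$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem A

### Part 2: realising every admissible pair

For an $\ell_2$-sum $X=(\bigoplus_{i\in I}Y_i)_2$ over an arbitrary index set, we have
$$U(X)=\bigcap_iU(Y_i).$$
Indeed, a compact operator into $X$ is a norm limit of finite sums of its coordinate operators. It is therefore approximable exactly when all its coordinate operators are. Each $Y_i$ is complemented in $X$, so the formula follows from (F1).

The same argument shows that the $p$-AP passes to $\ell_2$-sums. If all $Y_i$ are reflexive, (F2) also gives $S(X)=\bigcap_iS(Y_i)$.

Given admissible $A$ and $B$, put
$$X=\Big(X_\infty\oplus\bigoplus_{p\in[1,\infty)\setminus A}X_p\oplus\bigoplus_{p\in[1,\infty)\setminus B}X_p^*\Big)_2.$$
This space is reflexive. It fails the AP because $X_\infty$ is complemented in it. By (F2), $U(X_p^*)=[1,\infty)$ and $S(X_p^*)=U(X_p)$. The sets $[1,2)\setminus A$ and $[1,2)\setminus B$ are initial intervals of $[1,2)$, so Theorem B gives $U(X)=A$ and $S(X)=B$.

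Every summand $Y$ satisfies $U(Y)\cup S(Y)=[1,\infty)$. Hence $X$ has the $p$-AP for every $p<\infty$.

Below $2$, it suffices to sum over countable cofinal subsets of the two initial intervals. This proves the separability assertion.

### Part 1: necessity

The set $U(X)$ is admissible by [W, Theorem 3.1]. For reflexive $X$, admissibility of $S(X)$ follows by (F2). We give a proof for arbitrary $X$. Let $1\le p<q\le2$ and $p\in S(X)$. We must show that $q\in S(X)$.

**Step 1.** *Let $T:X\to L_p(\nu)$ be bounded, and let $a_i\in L_p(\nu)^*$ and $x_i\in X$ satisfy $\sum_i\|a_i\|\|x_i\|<\infty$. If $\sum_ia_i(Tx)x_i=0$ for all $x\in X$, then $\sum_ia_i(Tx_i)=0$.*

After rescaling, we may assume that $(\|x_i\|)\in\ell_p$ and $(\|a_i\|)\in D_p$. Let $\Theta:D_p\to X$ send $e_i$ to $x_i$, and put $Z=D_p/\ker\Theta$. The induced injection $\widehat\Theta$ belongs to $\mathcal{SK}_p(Z,X)$.

Suppose that $L:Z\to X$ satisfies $L(B_Z)\subset p\text{-co}(y_j)$, where $\sum_j\|y_j\|^p<\infty$. Then
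$$\sum_i|x^*(L\widehat e_i)|^p=\|L^*x^*\|^p\le\sum_j|x^*(y_j)|^p\qquad(x^*\in X^*).$$
For any contraction $E:L_p(\nu)\to\ell_p^d$, summing this over the coordinate functionals of $ET$ gives
$$\sum_i\|ETL\widehat e_i\|^p\le\sum_j\|Ty_j\|^p.$$
Conditional expectations provide such contractions that almost preserve the norms of any prescribed finite set of vectors. Therefore
$$\Big(\sum_i\|TL\widehat e_i\|^p\Big)^{1/p}\le\|T\|\,\kappa_p(L).$$

It follows that $L\mapsto\sum_ia_i(TL\widehat e_i)$ is a continuous functional on $\mathcal{SK}_p(Z,X)$. Injectivity of $\widehat\Theta$ gives $\sum_ia_i(Tx)\widehat e_i=0$ for all $x$, so this functional vanishes on rank-one operators. Since $p\in S(X)$, it vanishes at $\widehat\Theta$. This proves Step 1.

**Step 2.** Let $(x_i)$ satisfy $\sum_i\|x_i\|^q<\infty$. Put $\Gamma=B_{\ell_{q'}}$, and let $g_i\in\ell_\infty(\Gamma)$ be the coordinate functions. The series
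$$\Theta=\sum_ig_i\otimes x_i:\ell_1(\Gamma)\to X$$
converges in $\kappa_q$, and $\Theta$ maps the unit ball onto $q\text{-co}(x_i)$. We claim that $\Theta$ lies in the $\kappa_q$-closure of $\{P\Theta:P\text{ a finite-rank operator on }X\}$.

Otherwise, there is a continuous functional $\Lambda$ on $\mathcal{SK}_q(\ell_1(\Gamma),X)$ with $\Lambda(\Theta)=1$ and $\Lambda(P\Theta)=0$ for all such $P$. For finite families $b_i\in\ell_\infty(\Gamma)$ and $y_i\in X$, the definition of $\kappa_q$ gives
$$\kappa_q\Big(\sum_ib_i\otimes y_i\Big)\le\Big\|\Big(\sum_i|b_i|^{q'}\Big)^{1/q'}\Big\|_\infty\Big(\sum_i\|y_i\|^q\Big)^{1/q}.$$
Thus $b\mapsto\Lambda(b\otimes\cdot)$ is a $q'$-summing operator from $\ell_\infty(\Gamma)=C(K)$ into $X^*$. By Pietsch's theorem, it extends boundedly to $L_{q'}(\mu)$ for some probability $\mu$ on $K$. Taking the adjoint gives a bounded $T:X\to L_q(\mu)$ such that
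$$\Lambda(b\otimes x)=\int b\,Tx\,d\mu.$$

Let $a_i$ be the class of $g_i$ in $L_{q'}(\mu)$. Then $\sum_i\|a_i\|^{q'}\le1$, so $\sum_i\|a_i\|\|x_i\|<\infty$. Evaluating $\Lambda$ at $\Theta$, and at $P\Theta$ for rank-one $P$, gives
$$\sum_ia_i(Tx_i)=1,\qquad\sum_ia_i(Tx)x_i=0\quad(x\in X).$$
Since $p<q\le2$, the space $L_q(\mu)$ embeds isomorphically in some $L_p(\nu)$ [BDK]. Extending the $a_i$ by Hahn–Banach contradicts Step 1. This proves the claim.

Finally, if $L:Y\to X$ satisfies $L(B_Y)\subset q\text{-co}(x_i)$, then $\kappa_q(L-PL)\le\kappa_q(\Theta-P\Theta)$ for every finite-rank $P$. Hence $L$ is a $\kappa_q$-limit of finite-rank operators, and $q\in S(X)$. ∎

## References

[BDK] J. Bretagnolle, D. Dacunha-Castelle and J.-L. Krivine, *Lois stables et espaces $L^p$*, Ann. Inst. H. Poincaré B 2 (1966).

[DJT] J. Diestel, H. Jarchow and A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.

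[DOPS] J. M. Delgado, E. Oja, C. Piñeiro and E. Serrano, *The $p$-approximation property in terms of density of finite rank operators*, J. Math. Anal. Appl. 354 (2009).

[DPS] J. M. Delgado, C. Piñeiro and E. Serrano, *Density of finite rank operators in the Banach space of $p$-compact operators*, J. Math. Anal. Appl. 370 (2010).

[E] P. Enflo, *A counterexample to the approximation problem in Banach spaces*, Acta Math. 130 (1973).

[JMST] W. B. Johnson, B. Maurey, G. Schechtman and L. Tzafriri, *Symmetric structures in Banach spaces*, Mem. Amer. Math. Soc., no. 217 (1979).

[K1] J. M. Kim, *The $\mathcal K_{up}$-approximation property and its duality*, J. Aust. Math. Soc. 98 (2015).

[K2] J. M. Kim, *Duality between the $\mathcal K_1$- and the $\mathcal K_{u1}$-approximation properties*, Houston J. Math. 43 (2017).

[LaT] S. Lassalle and P. Turco, *On null sequences for Banach operator ideals, trace duality and approximation properties*, Math. Nachr. 290 (2017).

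[LeT] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[R] H. P. Rosenthal, *On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables*, Israel J. Math. 8 (1970).

[SK] D. P. Sinha and A. K. Karn, *Compact operators whose adjoints factor through subspaces of $\ell_p$*, Studia Math. 150 (2002).

[Sz] A. Szankowski, *Subspaces without the approximation property*, Israel J. Math. 30 (1978).

[W] H. Wirzenius, *On approximation properties related to unconditionally $p$-compact operators and Sinha–Karn $p$-compact operators*, arXiv:2203.07052.
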